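# Approximation of Gutt–Hutchings Capacities for Star-Shaped Domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Gutt–Hutchings capacities of a star-shaped domain in $\mathbb R^{2n}$ are defined through $S^1$-equivariant symplectic homology, and the known ways of evaluating them need convexity or symmetry. We give an algorithm that computes each of them, to any prescribed accuracy, for every Lipschitz star-shaped domain. It also approximates the barcodes of ordinary and equivariant symplectic homology. Its running time is singly exponential, and is polynomial in the inverse accuracy once the curvature bound and the other parameters are fixed.

## 1 Introduction and main results

Gutt and Hutchings [GH] attached to a star-shaped domain $X\subset\mathbb R^{2n}$ a sequence of symplectic capacities $c_1(X)\le c_2(X)\le\dots$. They are endpoints of bars in the barcode of the $S^1$-equivariant symplectic homology of $X$. Each is the action of a closed characteristic of $\partial X$, but which characteristic is selected depends on counts of Floer cylinders. It is therefore not clear from the definition that these numbers can be computed at all.

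The existing methods treat special domains.

- For the first capacity of a convex body there are the numerical scheme of [GJ] and Haim-Kislev's formula for polytopes [HK]. Exact evaluation is NP-hard [LV].
- Chaidez and Hutchings [CH] find the closed characteristics of four-dimensional convex polytopes.
- All the $c_k$ are known for convex and concave toric domains [GH].
- Morse-theoretic descriptions of filtered symplectic homology exist for convex and fiberwise convex domains [AK, Ma, Ir].

For general star-shaped domains, Gutt and Ramos [GR] compare equivariant Floer homology with Morse homology on a Hilbert space. Li and Zhang [LZ] study sheaf-theoretic capacities, which agree with the $c_k$ subject to a comparison conjecture. To our knowledge, no algorithm with an error bound is available in this generality.

In this paper we give such an algorithm. Let $\mathcal X_{n,R}$ be the class of sets $X=\{\rho\le1\}$, where $\rho:\mathbb R^{2n}\to\mathbb R$ is positively $1$-homogeneous, $R$-Lipschitz, and satisfies $\rho(z)\ge|z|$. Up to scaling, these classes contain all smooth star-shaped domains, all convex bodies with $0$ in the interior, and all star-shaped polyhedra with facets transverse to the rays from $0$. The algorithm accesses $X$ only through approximate values of $\rho$ at rational points.

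**Theorem 1.1.** *There is an algorithm which, given $X\in\mathcal X_{n,R}$, $k\in\mathbb N$ and $\varepsilon\in(0,1)$, returns a rational number within $\varepsilon$ of $c_k(X)$. Its running time is at most $2^{\operatorname{poly}(n,R,k,1/\varepsilon)}$. If $\partial X$ is smooth and we fix $n,R,k$ and a bound on the Hessian of $\rho^2$, the running time can be made polynomial in $1/\varepsilon$.*

In particular, the capacities of a rational star-shaped polyhedron are computable real numbers. Whenever some $c_k$ obstructs a symplectic embedding between two such polyhedra, a finite computation detects this. Theorem 3.1 gives the corresponding statement for barcodes.

The closest algorithmic result is due to Haim-Kislev and Karin [HKK]. They approximate the generating function barcode of a composition of $C^1$-small Hamiltonian diffeomorphisms, and our last two steps use their scheme of sampling on a cubical complex and reducing the boundary matrix. Their generating functions divide the time circle into intervals. This destroys the circle action on which the $c_k$ depend.

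We instead restrict the action functional of one explicit Lipschitz Hamiltonian to trigonometric polynomials. The underlying reduction is that of Amann, Conley and Zehnder [AZ, CZ], and equivariant Morse theory for star-shaped hypersurfaces goes back to Viterbo [V1]. We prove that this restriction approximates filtered equivariant Floer homology, with an explicit error that involves only $R$ and no further regularity of $X$. We then realize its Borel construction by a Lipschitz function on a Euclidean cube. The resulting complexes are far too large for practical use, and we make no claim about the Ekeland–Hofer or ECH capacities.

### Structure of the paper

Section 2 collects the background and extends parametrized Floer homology to vector spaces of parameters. Section 3 describes the algorithm and proves the general part of Theorem 1.1. Section 4 treats domains of bounded curvature.

## 2 Preliminaries

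Throughout, $\mathbb F$ is a prime field and $\Gamma$ is either the trivial group or $S^1=\mathbb R/\mathbb Z$. We write $H^\Gamma_*$ for Borel homology over $\mathbb F$.

### 2.1 Persistence modules

We use the interleaving distance $d_{\rm int}$, the bottleneck distance $d_{\rm bot}$, and the isometry theorem $d_{\rm int}(V,W)=d_{\rm bot}(\mathcal B(V),\mathcal B(W))$. The latter holds whenever the maps $V^t\to V^{t'}$ and $W^t\to W^{t'}$ have finite rank for $t<t'$ [CSGO]. We ignore whether a bar contains its endpoints.

The truncation $V|_L$ equals $V^t$ for $t<L$ and $0$ for $t\ge L$. Truncation does not increase $d_{\rm int}$.

Call a compact nowhere dense set $Z\subset\mathbb R$ a *spectral set* of $V$ if the following hold: $V^t=0$ for $t<\min Z$, $\dim V^t<\infty$ for $t\notin Z$, and $V^t\to V^{t'}$ is an isomorphism when $[t,t']\cap Z=\emptyset$.

**Lemma 2.1.**

1. *Let $T\subset\mathbb R$ be locally finite and meet every interval of length $\delta$. If the restrictions of $V$ and $W$ to $T$ are isomorphic, then $d_{\rm int}(V,W)\le2\delta$.*
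2. *If $(V_s)_{s\in[0,1]}$ is continuous for $d_{\rm int}$ and all $V_s$ have a common spectral set $Z$, then $d_{\rm int}(V_0,V_1)=0$.*

*Proof.* Part 1 holds because $V$ is $\delta$-interleaved with $t\mapsto V^{\max(T\cap(-\infty,t])}$, and likewise for $W$.

For part 2, fix $t\le t'$ outside $Z$, and $\delta$ smaller than their distances to $Z$. If $V_s$ and $V_{s'}$ are $\delta$-interleaved, then $V_s^{t-\delta}\to V_s^{t'+\delta}$ factors through $V_{s'}^t\to V_{s'}^{t'}$, and the same holds with $s,s'$ exchanged. So the rank of $V_s^t\to V_s^{t'}$ is locally constant in $s$, hence constant. These ranks determine the restriction of $V_s$ to any locally finite $T\subset\mathbb R\setminus Z$. Now apply part 1 with arbitrarily small $\delta$. ∎

### 2.2 Filtered symplectic homology and the capacities

Identify $\mathbb R^{2n}$ with $\mathbb C^n$. Call a Hamiltonian *admissible* if $H=a|z|^2+h$, where $a\in(0,\infty)\setminus\pi\mathbb Z$ and $h$ is smooth and constant outside a compact set. The action of a loop $z(\theta)=\sum_jz_je^{2\pi ij\theta}$ is
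$$\mathcal A_H(z)=Q(z)-\int_0^1h(z(\theta))\,d\theta,\qquad Q(z)=\sum_j(\pi j-a)|z_j|^2=\tfrac12\langle Bz,z\rangle .$$
Here $\langle\cdot,\cdot\rangle$ is the real $L^2$ product, and $B=-i\partial_\theta-2a$ is invertible. The critical points are the solutions of $\dot z=i\nabla H(z)$, and at such a point
$$\mathcal A_H(z)=\int_0^1\big(\tfrac12z\cdot\nabla H(z)-H(z)\big)\,d\theta. \tag{1}$$

Let $E_N$ be the space of loops with $z_j=0$ for $|j|>N$, and let $D=\dim_{\mathbb R}E_N=2n(2N+1)$. We normalize the Conley–Zehnder index so that the orbit $0$ of $a|z|^2$ has index $\operatorname{ind}(Q|_{E_N})-D/2$ for $\pi N>a$. This equals $n$ when $a<\pi$.

Let $HF^t_i(H)$ be the $\Gamma$-equivariant Floer homology in degree $i$ and action below $t$. For $\Gamma=S^1$ it is defined with a parameter in $S^{2m+1}$ and a limit $m\to\infty$ [V2, BO1, BO2]. We use the following standard properties [FH, V2, BPS, BO2].

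* **(F1)** The critical values of $\mathcal A_H$ form a spectral set of $HF_i(H)$.
* **(F2)** $d_{\rm int}(HF_i(H),HF_i(H'))\le\sup|H-H'|$.
* **(F3)** If $H\le H'$, there is a continuation morphism $HF_i(H)\to HF_i(H')$. It is an isomorphism at a regular level $t$ in either of two cases:
  * (a) $H$ and $H'$ are joined by an increasing path, with fixed $a$, along which $t$ is never a critical value;
  * (b) $H=H'$ on an open set containing all orbits of $H$ and $H'$ of action less than $t$.

For a smooth star-shaped $X$, let $SH^t_i(X)$ be the direct limit of $HF^t_i(H)$ over the admissible $H$ that are negative on $X$. The Hamiltonians of [GH], which are linear in $\rho^2$ at infinity, give the same limit, because each family is cofinal with respect to the other. We have $SH^t_i(X)=0$ for $t\le0$. We write $\operatorname{Spec}(X)$ for the set of actions of closed characteristics of $\partial X$, including iterates. It is closed and nowhere dense.

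An inclusion $Y\subset X$ induces, functorially, a morphism $SH_i(X)\to SH_i(Y)$. For $r\ge1$ we have $SH^t_i(X/r)=SH_i^{r^2t}(X)$, and the inclusion $X/r\subset X$ induces the structure map [GU].

Now take $\Gamma=S^1$ and $\mathbb F=\mathbb Q$. For $0<t<\min\operatorname{Spec}(X)$, the space $SH^t_{n+2k-2}(X)$ is spanned by the class $e_k=[X]\otimes[\mathbb CP^{k-1}]$. By the exact sequence relating $SH$ to its positive part, the definition in [GH] reads
$$c_k(X)=\inf\{t>0: e_k\mapsto0\in SH^t_{n+2k-2}(X)\}. \tag{2}$$
The capacities are monotone and $2$-homogeneous, so they extend to all of $\mathcal X_{n,R}$ by uniform approximation of $\rho$ on the unit sphere. The unit ball has $c_k=\pi\lceil k/n\rceil$. Hence
$$\pi/R^2\le c_k(X)\le\pi k\qquad(X\in\mathcal X_{n,R}). \tag{3}$$

### 2.3 Generating function homology

Let $V$ be a finite-dimensional unitary representation of $S^1$. Let $S=q+g$, where $q$ is a nondegenerate invariant quadratic form and $g$ is invariant, bounded and Lipschitz. Following [Tr], put
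$$M^t_p(S)=H^\Gamma_p(\{S<t\},\{q\le-c\}),\qquad c\gg0 .$$
The set $\{q\le-c\}$ may be replaced by a large sphere in the negative space of $q$. For two such functions with the same $q$, inclusions of sublevel sets give
$$d_{\rm int}(M_p(S),M_p(S'))\le\sup|S-S'|. \tag{4}$$
By the Thom isomorphism, adding a nondegenerate invariant quadratic form in new variables shifts the degree by its index. If $S$ is smooth, $M_p(S)$ is its filtered equivariant Morse homology.

### 2.4 Floer homology with auxiliary variables

To compare Sections 2.2 and 2.3, we use functionals that contain both. For a loop $z$ and $v\in V$, let
$$\Phi(z,v)=Q(z)+\langle Cv,z\rangle+q(v)-\int_0^1h(z)\,d\theta+g(v). \tag{5}$$
Here $C:V\to E_N$ is linear and equivariant, $q$ is an invariant quadratic form, $h$ is as in Section 2.2, and $g$ is smooth and invariant with $g$ and $\nabla g$ bounded. We require the total quadratic part $Q(z)+\langle Cv,z\rangle+q(v)$ to be nondegenerate.

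Thus $\Phi$ is the action functional of an $S^1$-invariant family of Hamiltonians with parameter $v$. Its Floer homology is constructed in [V2, BO1] when the parameter space is compact. The next lemma supplies the compactness needed here.

**Lemma 2.2.** *The modules $HF_i(\Phi)$ are defined, and change only at critical values of $\Phi$. Moreover:*

1. *They vary continuously for $d_{\rm int}$ along a smooth path of functionals (5) with $\nabla h$ and $\nabla g$ uniformly bounded.*
2. *If $C=0$ and $g=0$, then $HF_i(\Phi)=HF_{i-\operatorname{ind}q}(a|z|^2+h)$.*
3. *If $C=0$ and $h=0$, then $HF_i(\Phi)=M_{i-\kappa}(q+g)$, where $\kappa$ is the Conley–Zehnder index of the orbit $0$ of $a|z|^2$.*

*Proof.* Put $u=(z,v)$. The negative gradient equation is $\partial_su+\mathcal Lu=f$. The Hessian $\mathcal L$ of the quadratic part is self-adjoint and invertible on $L^2\oplus V$, and $f=(\nabla h(z),-\nabla g(v))$ has norm at most a constant $C_0$. Variation of constants on the positive and negative spectral subspaces shows that every bounded solution satisfies
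$$\sup_s\|u(s)\|\le2\|\mathcal L^{-1}\|\sup_s\|f(s)\|\le2\|\mathcal L^{-1}\|C_0. \tag{6}$$
The component $z$ solves
$$\partial_sz-i\partial_\theta z=2az+\nabla h(z)-Cv .$$
Interior elliptic estimates improve the local $L^2$ bound successively to bounds in $W^{1,2}$, $L^4$, $W^{1,4}$ and $L^\infty$. So all bounded solutions lie in one compact subset of $\mathbb C^n\times V$.

A larger ball is therefore an isolating neighborhood in the sense of [Fl]. We carry out the usual construction inside it, with the extra parameter in $S^{2m+1}$ if $\Gamma=S^1$, and with small perturbations for transversality. The grading is the relative Morse index. It is normalized to be the sum of the Conley–Zehnder index and the Morse index when $C=0$.

For part 1, consider a continuation equation between two nearby members of the path. Its linear part differs from $\mathcal L$ by a bounded operator of norm at most $1/(4\|\mathcal L^{-1}\|)$. Moving this difference into $f$ gives (6) with the constant doubled. The same holds for homotopies of continuation equations. Thus all the relevant solutions lie in a fixed compact set, on which the two Hamiltonians are uniformly close. The usual energy estimate gives an interleaving with small shift.

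In part 2 the equation for $v$ is linear and hyperbolic, so bounded solutions have $v=0$. In part 3 the same argument gives $z=0$. In both cases the linearized operator in the vanishing component is invertible and constant along the solution. It therefore affects neither transversality nor orientations. What remains is the Floer complex of $a|z|^2+h$, respectively the Morse complex of $q+g$, with the stated shift. ∎

## 3 The approximation algorithm

The general part of Theorem 1.1 will follow from this statement about barcodes.

**Theorem 3.1.** *Fix $\mathbb F$ and $\Gamma$. There is an algorithm with the following input: positive integers $n,R,d$ and $L\ge2$, a rational $\varepsilon\in(0,1)$, and a smooth domain $X\in\mathcal X_{n,R}$. It returns barcodes $\mathcal B_i$ for $i\le d$, all but finitely many of them empty, such that*
$$d_{\rm bot}\big(\mathcal B_i,\mathcal B(SH_i(X)|_L)\big)\le\varepsilon .$$
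*Its running time is $2^{O(n^2N^2\log N)}$, where $N=O\big(n(LR^2+d)^2/\varepsilon\big)$.*

Put
$$\delta=\varepsilon/10,\qquad G=\rho^2,\qquad j_0=LR^2+d+1,\qquad a=\pi(j_0+\tfrac12).$$
Then $a\ge2LR^2$, $a>10$, and $|\pi j-a|\ge\pi/2$ for all $j\in\mathbb Z$. The proof has these stages:

* replace the direct limit by a single Hamiltonian (Section 3.1);
* replace its action functional by a function on $E_N$ (Section 3.2);
* restrict that function to a compact set (Section 3.3);
* pass to the Borel construction, sample it, and read off the barcode (Sections 3.4–3.6).

### 3.1 A single Hamiltonian

Define
$$H_X=\max\{0,\;L(G-1),\;a(|z|^2-2)\},\qquad h_X=H_X-a|z|^2 .$$
Since $LG\le\frac a2|z|^2$, we have $-2a\le h_X\le0$, and $h_X=-2a$ for $|z|\ge2$. On $\{|z|\le2\}$ the function $G$ is $4R^2$-Lipschitz. Hence $h_X$ is $6a$-Lipschitz.

Fix a smooth probability density $\chi$ supported in $(0,1)^2$. For $0<\eta\le1$, let
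$$H^\eta=-\eta+\int\max\{0,\;L(G-1)-\eta y_1,\;a(|z|^2-2)-\eta y_2\}\,\chi(y)\,dy .$$
This Hamiltonian is admissible, equals $-\eta$ on $X$, and satisfies $|H^\eta-H_X|\le2\eta$.

**Lemma 3.2.** *We have $d_{\rm int}\big(HF_i(H^\eta)|_L,\,SH_i(X)|_L\big)\to0$ as $\eta\to0$.*

*Proof.* On $\{G<2\}$ the third entry of the maximum is negative. So there $H^\eta=f_\eta(G)$, where
$$f_\eta(r)=-\eta+\int\max\{0,L(r-1)-\eta y_1\}\,\chi(y)\,dy$$
is convex. In particular $U=\{G\le1+\eta/L\}$ is invariant under the flow.

An orbit in $U$ lies on a level $G=r$ with $\tau=f'_\eta(r)\in\operatorname{Spec}(X)\cup\{0\}$. By (1) its action is
$$r\tau-f_\eta(r)\in[\tau,\tau+2\eta]. \tag{7}$$
Outside $U$, the maximum is attained by the second or the third entry. The operator $\frac12z\cdot\nabla-1$ sends these entries to $L+\eta y_1$ and $2a+\eta y_2$. By (1), every orbit outside $U$ has action at least $L$.

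Let $t<L$ be at distance more than $2\eta$ from $\operatorname{Spec}(X)\cup\{0\}$. The function $H^\eta$ increases when we raise $L$, raise $a$, or lower $\eta$. Keeping $a\ge2LR^2$, these operations produce a cofinal family for $SH(X)$.

Any member of this family is reached by first raising $a$, and then moving $L$ and $\eta$ continuously. The first move induces an isomorphism at level $t$ by (F3b), since it does not change the Hamiltonian on $\{G<2\}$. The second does so by (F3a) and the action estimates above. Hence $HF^t_i(H^\eta)\to SH^t_i(X)$ is an isomorphism.

Given $\delta'>0$, choose a locally finite set disjoint from $\operatorname{Spec}(X)\cup\{0\}$ that meets every interval of length $\delta'$. For small $\eta$, the truncated modules are isomorphic on this set. Lemma 2.1 completes the proof. ∎

### 3.2 Obtaining a generating function

**Proposition 3.3.** *Let $H=a|z|^2+h$ be admissible, with $|\nabla h|\le\ell$ and $\|\nabla^2h\|\le K$, where $K>0$. Let $\pi N\ge a+K$. There is a smooth $S^1$-invariant function $S^h:E_N\to\mathbb R$ such that $S^h-Q$ is $\ell$-Lipschitz,*
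$$|S^h-\mathcal A_H|\le\ell^2/K\quad\text{on }E_N, \tag{8}$$
*and $d_{\rm int}\big(HF_i(H),M_{i+D/2}(S^h)\big)=0$ for all $i$.*

*Proof.* Let $P$ be the orthogonal projection onto $E_N$, and let $P^\perp=1-P$. On $E_N^\perp$ we have $\|B^{-1}\|\le1/(2K)$. So for $\xi\in E_N$ and $\sigma\in[0,1]$, the map
$$w\mapsto\sigma B^{-1}P^\perp\nabla h(\xi+w) \tag{9}$$
is a $\frac12$-contraction of $E_N^\perp\subset L^2$.

Its fixed point $w=w_\sigma(\xi)$ lies in $H^1$, satisfies $\|w\|\le\ell/(2K)$, and is equivariant in $\xi$ by uniqueness. In $H^1$ the fixed point equation is smooth. Its linearization is the identity minus a compact operator, and is injective by the contraction estimate. Hence $w$ is smooth in $(\sigma,\xi)$. Put
$$S_\sigma(\xi)=Q(\xi)+Q(w)-\sigma\int_0^1h(\xi+w)\,d\theta,\qquad S^h=S_1 .$$
Then $S_0=Q$ and $\nabla S_\sigma=B\xi-\sigma P\nabla h(\xi+w)$, which gives the Lipschitz bound. Since $|Q(w)|=\frac12|\langle Bw,w\rangle|\le\frac12\ell\|w\|$, we get $|S^h-\mathcal A_H|\le\frac32\ell\|w\|$, and (8) follows. The same estimate shows that each $S_\sigma-Q$ is bounded.

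Let $Z$ be the set of critical values of $S^h$. It is compact, and nowhere dense by Sard's theorem. It is also the set of critical values of $\mathcal A_H$.

We now take auxiliary variables $(\xi,\mu)\in E_N\times E_N$ and follow three consecutive paths of functionals (5), each with $s\in[0,1]$.

*First path.* Let
$$\Phi^{1}_s=\mathcal A_H(z)+\langle\mu,sz-\xi\rangle .$$
It is obtained from $\Phi^1_0$ by the substitution $\xi\mapsto\xi-sPz$. So its quadratic part is nondegenerate and its set of critical values is $Z$. By Lemma 2.2(2),
$$HF_{i+D}(\Phi^1_0)=HF_i(H).$$

*Second path.* Let
$$\Phi^2_s=Q(z)-(1-s)\int_0^1h(z)\,d\theta+\langle\mu,z-\xi\rangle+S_1(\xi)-S_{1-s}(\xi).$$
Its quadratic part is that of $\Phi^1_1=\Phi^2_0$. At a critical point:

* the $\mu$-equation gives $Pz=\xi$;
* the $P^\perp z$-equation gives $P^\perp z=w_{1-s}(\xi)$;
* the $Pz$-equation gives $\mu=-\nabla S_{1-s}(\xi)$;
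* the $\xi$-equation then reads $\nabla S_1(\xi)=0$.

The value at this point is $S_1(\xi)$. So the set of critical values is again $Z$.

*Third path.* Let $\Phi^3_s(z,\xi,\mu)=\Phi^2_1(z-sB^{-1}\mu,\xi,\mu)$. Explicitly,
$$\Phi^3_s=Q(z)+(1-s)\langle\mu,z\rangle+\big(\tfrac{s^2}2-s\big)\langle B^{-1}\mu,\mu\rangle-\langle\mu,\xi\rangle+S^h(\xi)-Q(\xi).$$
The substitution preserves nondegeneracy and critical values. With $\mu'=\mu+B\xi$, the path ends at
$$\Phi^3_1=Q(z)+S^h(\xi)-\tfrac12\langle B^{-1}\mu',\mu'\rangle .$$
Write $I=\operatorname{ind}(Q|_{E_N})$. The last term has index $D-I$, and $\kappa=I-D/2$. Lemma 2.2(3) and the Thom isomorphism give
$$HF_{i+D}(\Phi^3_1)=M_{i+D-(I-D/2)-(D-I)}(S^h)=M_{i+D/2}(S^h).$$

Along the three paths the modules vary continuously and have the common spectral set $Z$. Lemma 2.1(2) finishes the proof. ∎

Choose an integer $N$ with $40na^2/\delta\le N\le50na^2/\delta$. The function used by the algorithm is
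$$S(\xi)=Q(\xi)-\int_0^1h_X(\xi(\theta))\,d\theta,\qquad\xi\in E_N. \tag{10}$$

**Lemma 3.4.** *We have $d_{\rm int}\big(SH_i(X)|_L,\,M_{i+D/2}(S)|_L\big)\le3\delta$.*

*Proof.* Let $\ell=6a$. There is a smooth probability density on the unit ball of $\mathbb R^{2n}$ whose gradient has $L^1$ norm at most $3n$: smooth the normalized indicator function, whose total variation is $2n$.

Rescale this density to radius $\delta/\ell$ and convolve it with $h_X$. The result $h$ satisfies
$$|h-h_X|\le\delta,\qquad|\nabla h|\le\ell,\qquad\|\nabla^2h\|\le K:=3n\ell^2/\delta .$$
Our choice of $N$ gives $\pi N\ge a+K$. Put $H=a|z|^2+h$.

By Lemma 3.2 and (F2), $SH_i(X)|_L$ is within $\delta$ of $HF_i(H)|_L$. By Proposition 3.3, the latter is at distance zero from $M_{i+D/2}(S^h)|_L$. Finally, $|S^h-S|\le\ell^2/K+\delta\le2\delta$, and we apply (4). ∎

Sections 3.3–3.6 use only the following properties of $S$ and of the modules $W_i=SH_i(X)$.

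> **(∗)** $N\ge a$. The function $S-Q$ on $E_N$ is invariant, bounded, $6a$-Lipschitz and at most $4a$. Also $W_i^t=0$ for $t\le0$, and $d_{\rm int}(W_i|_L,M_{i+D/2}(S)|_L)\le3\delta$.

### 3.3 Generating function homology on a compact domain

Write $\xi=\xi^++\xi^-$, where $\xi^+$ contains the modes $j>j_0$ and $\xi^-$ contains the rest. Let
$$\mathbb D=\{\|\xi^+\|\le2a,\ \|\xi^-\|\le4aN\}.$$

**Lemma 3.5.** *Let $t>-1$ and $p\le d+D/2$. There are isomorphisms, natural in $t$,*
$$H^\Gamma_p(\{S<t\}\cap\mathbb D)\cong M^t_p(S)\oplus H_p(B\Gamma).$$

*Proof.* Where $\|\xi^+\|\ge2a$, the derivative of $Q$ in the direction $\xi^+/\|\xi^+\|$ is at least $\pi\|\xi^+\|>6a$. So shrinking $\xi^+$ radially to norm $2a$ does not increase $S$.

Where $\|\xi^+\|\le2a$ and $\|\xi^-\|\ge4aN$, we have
$$S\le4\pi a^2N-8\pi a^2N^2+4a\le-1 .$$
So we may then shrink $\xi^-$ to norm $4aN$ without leaving $\{S<t\}$. Thus $\{S<t\}\cap\mathbb D$ is an equivariant deformation retract of $\{S<t\}$.

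Let $\Sigma=\{\xi^+=0,\ \|\xi^-\|=4aN\}$. The last inequality also shows that $M^t_p(S)=H^\Gamma_p(\{S<t\},\Sigma)$. The sphere $\Sigma$ has dimension $2n(N+j_0+1)-1>d+D/2$. Hence the composition
$$H^\Gamma_*(\Sigma)\to H^\Gamma_*(\{S<t\})\to H_*(B\Gamma)$$
is an isomorphism in degrees at most $d+D/2$. This splits the exact sequence of the pair. ∎

### 3.4 Step 1 – Removing the circle action

Put $m=0$ if $\Gamma$ is trivial, and $m=d+D$ if $\Gamma=S^1$. Let $\theta\in S^1$ act on $w\in S^{2m+1}\subset\mathbb C^{m+1}$ by $e^{-2\pi i\theta}$, and on $\xi_j$ by $e^{2\pi ij\theta}$. For an invariant set $Y\subset E_N$, put $Y_m=(S^{2m+1}\times Y)/S^1$. Then $H_p(Y_m)=H_p^\Gamma(Y)$ for $p\le d+D/2$.

We embed $(E_N)_m$ in a Euclidean space. Let $w^{[j]}$ be the unit column vector with entries $|w_l|e^{ij\arg w_l}$. Let $\mathbb R^\nu$ be the space of tuples $x=(A,(y_j)_{|j|\le N})$, where $A$ is a Hermitian matrix of size $m+1$ and each $y_j$ is a complex $(m+1)\times n$ matrix. We use the Frobenius norm, and $\nu=(m+1)^2+(m+1)D$. Treating $\xi_j$ as a row vector, define the embedding
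$$\iota[w,\xi]=\big(ww^*,(w^{[j]}\xi_j)_j\big).$$

Let $\mathcal U$ be the set of $x$ for which $A$ is at distance less than $\frac14$ from a rank one orthogonal projector. For $x\in\mathcal U$, the largest eigenvalue of $A$ exceeds all the others by more than $\frac12$. Let $w$ be a corresponding unit eigenvector, so that $ww^*$ is the nearest such projector. Put
$$\xi_j=(w^{[j]})^*y_j,\qquad r(x)=\iota[w,\xi].$$
The class $[w,\xi]$ does not depend on the phase of $w$.

Let $\hat\xi$ be the point of $\mathbb D$ nearest to $\xi$, and define
$$F(x)=\min\Big\{L,\ \max\{S(\hat\xi),-1\}+8(L+1)\big(|x-r(x)|+\|\xi-\hat\xi\|\big)\Big\}.$$
This equals $L$ when $|x-r(x)|\ge\frac18$. We extend it continuously by $L$ outside $\mathcal U$.

**Lemma 3.6.** *The function $F$ is $10^3a^2N^4$-Lipschitz and equals $L$ for $|x|\ge5aN$. The set $\{F<t\}$ is empty for $t\le-1$. For $-1<t\le L$, the map $\iota$ is a homotopy equivalence from $(\{S<t\}\cap\mathbb D)_m$ to $\{F<t\}$.*

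*Proof.* Clearly $F\ge-1$. Along the segment from $x$ to $r(x)$, the class $[w,\xi]$ is constant and $F$ does not increase. We may then move $\xi$ to $\hat\xi$ along a segment, keeping $w$ fixed. Again $F$ does not increase. This is a deformation retraction of $\{F<t\}$ onto the image of $(\{S<t\}\cap\mathbb D)_m$.

If $F(x)<L$, then $|x|\le2+2a+4aN<5aN$.

It remains to bound the speed of $F$ along a unit speed path in $\{F<L\}$. By the eigenvalue gap, we can choose $w$ along the path with $|\dot w|\le2$. The map $w\mapsto w^{[j]}$ is $N$-Lipschitz for $|j|\le N$. Therefore, almost everywhere,
$$\|\dot\xi\|\le1+10aN^2\le11aN^2,\qquad|\dot r|\le4+10aN^2+\|\dot\xi\|\le22aN^2 .$$
On $\mathbb D$, the Lipschitz constant of $S$ is at most $2(\pi N+a)\cdot5aN+6a\le43aN^2$. Since $L+1\le a$, we obtain
$$|\dot F|\le43\cdot11\,a^2N^4+8a\cdot34aN^2\le10^3a^2N^4 .\qquad∎$$

### 3.5 Step 2 – Constructing and filtering a cell complex

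We now sample $F$ as in [HKK]. Choose integers $b$ and $J$ with
$$5aN\le b\le6aN,\qquad2\cdot10^3a^2N^4\sqrt\nu/\delta\le J\le3\cdot10^3a^2N^4\sqrt\nu/\delta .$$
Let $\mathcal K$ be the subdivision of $[-b,b]^\nu$ into cubes of side $1/J$. By Lemma 3.6, $F$ varies by at most $\delta/2$ on each cell.

At every vertex, compute a rational number within $\delta/2$ of $F$. Assign to each cell the largest of the numbers at its vertices, and let $\mathcal K^t$ be the subcomplex of cells with value less than $t$. For $t\le L$,
$$\{F<t\}\subset\mathcal K^{t+\delta},\qquad\mathcal K^t\subset\{F<t+\delta\}. \tag{11}$$
So the homology modules of the two filtrations, truncated at $L$, are $\delta$-interleaved.

### 3.6 Step 3 – Extracting the barcode and the capacities

For $i\le d$, put $p=i+D/2$. From the filtered boundary matrix of $\mathcal K$, compute the barcode $\mathcal B_i'$ of $t\mapsto H_p(\mathcal K^t)$, truncated at $L$ [EH]. It is empty for $p<0$.

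Let $\beta=\dim H_p(B\Gamma)\in\{0,1\}$. If $\beta=0$, return $\mathcal B_i=\mathcal B_i'$. If $\beta=1$, delete from $\mathcal B'_i$ the bar that begins before $-\frac12$ and has length greater than $1$, and return the rest as $\mathcal B_i$.

**Lemma 3.7.** *If $\beta=1$, there is exactly one such bar. In both cases, $d_{\rm bot}(\mathcal B_i,\mathcal B(W_i|_L))\le4\delta$.*

*Proof.* Since $W_i^t=0$ for $t\le0$, the interleaving estimate in (∗) remains valid when $M_p^t(S)$ is replaced by $0$ for $t\le-1$. Combine it with Lemma 3.5, Lemma 3.6, (11) and the isometry theorem. This shows that $\mathcal B'_i$ is within $4\delta$ of the union of $\mathcal B(W_i|_L)$ with $\beta$ copies of the bar $(-1,L)$.

Take a matching with error $\delta'\in(4\delta,\frac12)$. A bar of length greater than $1$ must be matched. If it begins before $-\frac12$, its partner must be $(-1,L)$, because the bars of $W_i$ begin at nonnegative levels. Conversely, the partner of $(-1,L)$ has both properties. Removing this pair leaves a $\delta'$-matching between $\mathcal B_i$ and $\mathcal B(W_i|_L)$. ∎

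This proves the error bound in Theorem 3.1. To compute $c_k(X)$, run the algorithm with
$$\Gamma=S^1,\qquad\mathbb F=\mathbb Q,\qquad d=n+2k-2,\qquad L=4k,$$
after decreasing $\varepsilon$, if necessary, so that $\varepsilon\le1/(4R^4)$.

**Lemma 3.8.** *Exactly one bar of $\mathcal B_d$ begins at or before $\varepsilon$ and ends at or after $2/R^2$. Its right endpoint is within $\varepsilon$ of $c_k(X)$.*

*Proof.* By (2) and (3), the barcode of $SH_d(X)|_L$ contains the bar $(0,c_k(X))$, and $c_k(X)\ge\pi/R^2$. Its partner in an $\varepsilon$-matching has the stated properties.

Any bar with these properties is longer than $2\varepsilon$. It is therefore matched with a bar containing $[R^{-4},R^{-2}]$ in its interior. So it suffices to show that the map $SH_d^{t}(X)\to SH_d^{R^2t}(X)$ has rank at most one for $t=R^{-4}$.

Let $Y$ be the ball of radius $1/R$. Since $X/R\subset Y\subset X$, this map factors through $SH^t_d(Y)$. That space is one-dimensional, because $t<\pi/R^2=\min\operatorname{Spec}(Y)$. ∎

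Finally, let $X\in\mathcal X_{n,R}$ be arbitrary. Average $\rho$ over rotations in $SO(2n)$, using smooth densities that concentrate at the identity. This gives smooth domains $X'\in\mathcal X_{n,R}$ whose functions $\rho'$ converge locally uniformly to $\rho$.

Run the algorithm on $X$, requesting every value of $\rho$ with half the required tolerance. The answers are then valid data for all $X'$ close enough to $X$. The output is within $\varepsilon$ of $c_k(X')$ for all those $X'$, and hence within $\varepsilon$ of $c_k(X)$.

### 3.7 Complexity analysis

We have $a=O(LR^2+d)$ and $N=O(na^2/\varepsilon)$. Also $D,m=O(nN)$, so $\nu=O(n^2N^2)$. The numbers $b$ and $J$ are bounded by fixed powers of $N$. Hence $\mathcal K$ has
$$(4bJ+1)^\nu=2^{O(n^2N^2\log N)} \tag{12}$$
cells.

Evaluating $F$ at a vertex requires two approximations. The first is an eigenvector whose eigenvalue has gap at least $\frac12$. There is no need to decide exactly whether the vertex lies in $\mathcal U$, since $F=L$ once $A$ is at distance at least $\frac18$ from the projectors.

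The second is the integral (10). Its integrand is Lipschitz in $\theta$, with constant polynomial in $N$. So a Riemann sum with polynomially many terms suffices, using values of $\rho$ with inverse polynomial tolerance. Each vertex therefore takes time polynomial in $N$.

The barcode is determined by the ranks of polynomially many submatrices of the boundary matrix [EH]. Over any fixed prime field, including $\mathbb Q$, these ranks are computable in time polynomial in (12). This completes the proof of Theorem 3.1, and with Section 3.6 it proves the general part of Theorem 1.1. ∎

## 4 Domains of bounded curvature

Suppose now that $X$ is smooth and that $\|\nabla^2G\|\le\Lambda$ away from the origin. In Section 3 the dimension of $E_N$ grew with $1/\varepsilon$. Here we keep it fixed by working with the single smooth Hamiltonian $H^1$. The price is a known reparametrization of the action.

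### 4.1 Reparametrizing the action

To approximate $SH_i(X)|_{L_0}$, use the notation of Section 3 with $L=L_0+2$. Define
$$\Theta_\eta(\tau)=\max_{r\ge1}\big(\tau r-f_\eta(r)\big),\qquad\tau\le L .$$
The maximum is attained in $[1,1+\eta/L]$. Hence $\Theta_\eta$ has slopes in $[1,2]$, and
$$\tau+\eta\le\Theta_\eta(\tau)\le\tau+2\eta .$$
Let $V_\eta^\tau=HF_i^{\Theta_\eta(\tau)}(H^\eta)$ for $\tau<L_0$, and $V^\tau_\eta=0$ otherwise.

**Lemma 4.1.** *We have $d_{\rm int}(V_1,SH_i(X)|_{L_0})=0$.*

*Proof.* By convexity of $f_\eta$, the action in (7) equals $\Theta_\eta(\tau)$. All other orbits have action at least $L\ge\Theta_\eta(L_0)$. So
$$\big(\operatorname{Spec}(X)\cap[0,L_0]\big)\cup\{0,L_0\}$$
is a spectral set of every $V_\eta$.

By (F2), $V_\eta$ depends continuously on $\eta\in(0,1]$. Lemma 2.1(2) gives $d_{\rm int}(V_1,V_\eta)=0$. By Lemma 3.2, $V_\eta$ converges to $SH_i(X)|_{L_0}$ as $\eta\to0$. ∎

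Since $\Theta_1^{-1}$ is $1$-Lipschitz, it suffices to approximate the barcode of $HF_i(H^1)|_L$. We then truncate it at $\Theta_1(L_0)$ and apply $\Theta_1^{-1}$ to the endpoints.

### 4.2 Approximation of the generating function

Take for $\chi$ a product of standard bump functions, and let $h=H^1-a|z|^2$. As in Section 3.1, $h$ is $6a$-Lipschitz and $-2a-2\le h\le0$. The chain rule gives a bound $K\ge36a^2$ on its Hessian, computable from $a$, $R$ and $\Lambda$.

Choose $N\ge a+K$, independently of $\varepsilon$. By Proposition 3.3, the function $S=S^h$ and the modules $W_i=HF_i(H^1)$ satisfy (∗).

**Lemma 4.2.** *For fixed $n,R,L,d,\Lambda$, the function $S^h$ can be evaluated on $\mathbb D$ to accuracy $\gamma$ in time polynomial in $1/\gamma$.*

*Proof.* With $w=w_1(\xi)$, equation (9) gives
$$S^h(\xi)=Q(\xi)+\tfrac12\langle\nabla h(\xi+w),w\rangle-\int_0^1h(\xi+w)\,d\theta .$$
The right side is Lipschitz in $w$ on bounded subsets of $L^2$. So it suffices to find $w$ up to an $L^2$ error $O(\gamma)$.

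Discarding the modes $|j|>N'$ changes the map (9) by at most $3a/(\pi N'-a)$. Take $N'=O(1/\gamma)$, and iterate the truncated map $O(\log(1/\gamma))$ times, starting from $0$. Since the contraction constant is $\frac12$, errors $O(\gamma)$ in the individual iterations add up to $O(\gamma)$.

Each iteration requires $O(N')$ Fourier coefficients of $\nabla h$ along a trigonometric polynomial of degree at most $N'$ and bounded norm. These are computed by Riemann sums of polynomial length. The Hessian bound lets us replace $\nabla h$ by difference quotients with inverse polynomial step. The values of $h$ come from those of $\rho$ by a Riemann sum against $\chi$. ∎

### 4.3 Implementation steps

The algorithm is as follows.

1. Compute $a$, $K$ and $N$, and form the function $F$ of Section 3.4 from $S^h$.
2. Build the filtered complex of Section 3.5, evaluating $F$ by Lemma 4.2.
3. Extract the barcodes as in Section 3.6. By Lemma 3.7 they are within $4\delta$ of those of $HF_i(H^1)|_L$.
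4. Truncate at $\Theta_1(L_0)$ and apply $\Theta_1^{-1}$, computing the new endpoints to accuracy $\delta$. For $c_k$, take $L_0=4k$ and read off the answer by Lemma 3.8, whose proof uses only the accuracy of the barcode.

By Lemma 4.1, the total error is at most $5\delta<\varepsilon$. The numbers $\nu$ and $b$ no longer depend on $\varepsilon$, and $J=O(1/\varepsilon)$. So the complex has $O(\varepsilon^{-\nu})$ cells, and every step takes time polynomial in $1/\varepsilon$. This proves the last assertion of Theorem 1.1. ∎
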